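\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Construction}[Thm]{Construction}
\newtheorem{Remark}[Thm]{Remark}
\newtheorem{Example}[Thm]{Example}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\HR}{\mathcal{H}_{\mathbb{R}}}
\newcommand{\TP}{\mathcal{TP}}
\newcommand{\Sc}{\mathsf{S}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\phi}{\varphi}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title[Hermite trace polynomials for all Thoma characters]{Hermite trace polynomials and chaos decompositions for all Thoma characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

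\begin{abstract}
Anshelevich and Buzinski attached Hermite trace polynomials to the characters $q^{|\alpha|}$, $q=\pm1/N$, of the infinite symmetric group, and used them to decompose equivariant functions of the Hermitian Brownian motion. We extend their theorem to every extreme character. For each point of the Thoma simplex we construct a tracial algebra of Hermite trace polynomials, with a product formula and an explicit chaos decomposition. We identify it with the equivariant functions of a concrete matrix Brownian motion. The entries of this matrix are Gaussian, bosonic or fermionic, and the Plancherel part of the character contributes a semicircular corner coupled to a Poisson system of particles. We also determine the center of the algebra. As a corollary, we identify the limit in the central limit theorem for star transpositions under every extreme character. Campbell, K\"ostler and Nica had done so for finitely many row parameters with sum one.
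\end{abstract}

\maketitle

\section{Introduction}

Let $\{X(t):t\ge0\}$ be the $N\times N$ Hermitian Brownian motion. In \cite{AB}, Anshelevich and Buzinski associate a Hermite trace polynomial $W(\alpha\otimes F)$ in $X$ to each permutation $\alpha$ of $\{0,\dots,n\}$ and each tensor $F$ of order $n$. Four properties of this family concern us.
\begin{itemize}
\item \textbf{Orthogonality}: for $\chi(\alpha)=\chi_q(\alpha)=q^{|\alpha|}$ and $q=1/N$,
\begin{equation}\label{Eq:AB}
\ip{W(\alpha\otimes F)}{W(\beta\otimes G)}=\delta_{n=k}\sum_{\sigma\in S(n)}\chi(\alpha\sigma\beta^{-1}\sigma^{-1})\ip{F}{U_\sigma G},
\end{equation}
where $G$ has order $k$ and $U_\sigma$ permutes tensor factors.
\item \textbf{Product formula}: a product of two of them is a sum of contractions.
\item \textbf{Martingale property}: conditional expectations act by projecting $F$.
\item \textbf{Chaos decomposition}: the Fock space defined by \eqref{Eq:AB} is isomorphic to the space of all square-integrable equivariant matrix functions of $X$.
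\end{itemize}
They reduce $q=-1/N$ to $q=1/N$, and treat $q=0$ with a different normalization.

The right-hand side of \eqref{Eq:AB} makes sense for any normalized class function $\chi$ on the infinite symmetric group $S_\infty$. It is positive semi-definite exactly when $\chi$ is a character (Proposition~\ref{Prop:Range}). Characters are mixtures of extreme ones, which by Thoma's theorem are indexed by the parameters
\[
a_1\ge a_2\ge\dots\ge0,\qquad b_1\ge b_2\ge\dots\ge0,\qquad \gamma=1-\sum a_i-\sum b_j\ge0,
\]
or equivalently by the probability measures
\[
\mu=\sum a_i\delta_{a_i}+\sum b_j\delta_{-b_j}+\gamma\delta_0 .
\]
The characters $\chi_q$ are the countably many for which $\mu$ is a point mass. In this article we prove all four properties for every $\mu$.

Two things change. First, the span of the $W(\alpha\otimes F)$ is an algebra only when $\mu$ is a point mass. In general, multiplication forces us to color the points of a permutation by atoms of $\mu$ (Proposition~\ref{Prop:Minimal}). Second, the Brownian motion becomes a block matrix
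\[
X=\begin{pmatrix}Y&B\\B^*&\Sc\end{pmatrix}
\]
with noncommuting entries. The rows of $Y$ are indexed by the non-zero numbers among the $a_i$ and $-b_j$. An entry of $Y$ is a classical Gaussian variable if its two numbers are equal, a boson if they are distinct and have the same sign, and a fermion if their signs differ. The other blocks are present when $\gamma>0$. The corner $\Sc$ is a free Brownian motion, and $B$ creates particles whose numbers have Poisson distributions. Our main result, Theorem~\ref{Thm:Main}, identifies the Fock space of $\chi$ with the square-integrable equivariant functions of this process, compatibly with products, degrees and conditional expectations. For $\mu=\delta_{1/N}$ it is the isomorphism theorem of \cite[Section~VI]{AB}.

The closest work other than \cite{AB} concerns the central limit theorem for the star transpositions $(0\,i)$. The limit is semicircular for $\chi_0$ \cite{Biane}, and is a traceless GUE matrix for $\chi_{1/N}$ \cite{KN}. Campbell, K\"ostler and Nica \cite{CKN} treated finitely many $a_i$ with sum one. For those parameters they introduced the bosonic matrix $Y$, in its traceless form, and showed that its law is the limit law. The relation between \cite{KN} and Hermite trace polynomials was left unexplained in \cite{AB}. We show that the limit is a Hermite trace polynomial of degree one, and so obtain a matrix model for it under every extreme character (Corollary~\ref{Cor:CLT}).

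Several of our tools come from earlier work. The color operators of Section~\ref{Sec:Group} go back to Olshanski and Okounkov \cite{Ol,Ok}, and their conditional expectations were studied by Gohm and K\"ostler \cite{GK}. The construction of Wick products by averaging follows Speicher \cite{Sp} and Junge and Udrea \cite{JU}. Our use of mutually orthogonal vectors to model $\gamma$ imitates Vershik and Kerov \cite{VK}, and the resulting particle system is a form of the noncommutative Poisson random measure of \cite{CJ}. A different generalized Brownian motion was attached to each Thoma character by Bo\.zejko and Gu\c t\u a \cite{BG}.

Section~\ref{Sec:Prelim} lists the facts that we quote. Colored permutations and their contractions are the subject of Section~\ref{Sec:Group}, and the Fock space is decomposed in Section~\ref{Sec:Fock}. In Section~\ref{Sec:Algebra} we build the algebra and find its generators and center. Section~\ref{Sec:Matrix} contains the matrix model, the main theorem and its corollaries.

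\section{Preliminaries}\label{Sec:Prelim}

\subsection{Permutations and characters}
Write $[n]=\{1,\dots,n\}$ and $[0,n]=\{0,\dots,n\}$. The group $S_\infty$ consists of the finitary permutations of $\{0,1,2,\dots\}$, and $S(I)$ is the symmetric group of a finite subset $I$. Put $S(n)=S([n])$. The length $|\sigma|$ is the number of points minus the number of cycles. In terms of the irreducible characters $\chi^\lambda$ of $S(r)$ and their dimensions $d_\lambda$, one has \cite[Chapter~I]{Mac}
\begin{equation}\label{Eq:Content}
q^{|\sigma|}=\sum_{\lambda\vdash r}\frac{d_\lambda}{r!}\prod_{(i,j)\in\lambda}\bigl(1+(j-i)q\bigr)\,\chi^\lambda(\sigma).
\end{equation}
The coefficients are non-negative when $q=0$ or $q=\pm1/m$, $m\in\mathbb N$.

A character of $S_\infty$ is a normalized positive definite class function. Thoma's theorem \cite{Thoma} states that the extreme characters are
\[
\chi(\sigma)=\prod_{O\text{ a cycle of }\sigma}\int x^{|O|-1}\,d\mu(x),
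\]
with $\mu$ as in the introduction. We fix one of them. The atoms of $\mu$ are called \emph{colors}, and form a set $\Sigma$. Thus $0\in\Sigma$ if and only if $\gamma>0$. List the non-zero numbers among the $a_i$ and $-b_j$, with multiplicity, as $(x_k)_{k\in D}$. Put $w_k=|x_k|$ and $s_k=\operatorname{sgn}x_k$, and call $k$ even if $s_k=1$ and odd otherwise. A color $x\neq0$ occurs $m_x<\infty$ times in the list, and its mass is $\mu(x)=m_x|x|$.

Throughout, $\HR$ is a real Hilbert space, $\mc H$ is its complexification, and $\odot$ is the algebraic tensor product.

\subsection{Graded Gaussian families}\label{Subsec:Gibbs}
Homogeneous elements of a $\mathbb Z_2$-graded star-algebra with an even state form a \emph{graded Gaussian family} if their moments obey Wick's formula. That is, a moment is the sum over pair partitions of the products of two-point moments, with a factor $-1$ for each crossing of two odd pairs.

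For a graded Hilbert space $\mc K$, let $\mc G(\mc K)$ be the space of finite-particle vectors in its Fock space, which is bosonic on the even part and fermionic on the odd part. Write $a^\pm(f)$ for the creation and annihilation operators. Suppose $\dim\mc K<\infty$ and $0<Q<1$ is an even operator. In the Gibbs state, whose density is proportional to $\bigoplus_mQ^{\otimes m}$, the $a^\pm$ are graded Gaussian \cite[Section~5.2]{BR}. In a homogeneous orthonormal eigenbasis of $Q$, the only non-zero two-point moments are
\begin{equation}\label{Eq:Gibbs}
\langle a^+(f)a^-(f)\rangle=\frac t{1-st},\qquad \langle a^-(f)a^+(f)\rangle=\frac1{1-st},
\end{equation}
where $Qf=tf$, and $s=1$ or $-1$ according as $f$ is even or odd.

\subsection{Semicircular systems}
Let $\Sc(h)$, $h\in\HR$, be the semicircular system of variance $\gamma\|h\|^2$ on the full Fock space, and let $\Phi$ be the vacuum state. Let $\Sc_K(h)$ be the $K\times K$ GUE process whose entries have variance $\gamma\|h\|^2/K$. Normalized traces of monomials in $\Sc_K$ converge in probability to the corresponding values of $\Phi$, and $\sup_K\mathbb E\|\Sc_K(h)\|^r<\infty$ for all $r$; see \cite{AGZ}. Hence, for monomials $p_i$ and a permutation $\sigma\in S(m)$ of the tensor factors,
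\begin{equation}\label{Eq:Voiculescu}
K^{-m}\,\mathbb E\Tr\bigl[(p_1(\Sc_K)\otimes\dots\otimes p_m(\Sc_K))\sigma\bigr]\longrightarrow\delta_{\sigma=e}\prod_i\Phi[p_i(\Sc)].
\end{equation}
Indeed, the trace on the left is a product of one trace for each cycle of $\sigma$.

\section{The algebra of colored permutations}\label{Sec:Group}

\subsection{The trace}
For finite $I$, let $\mc B_I=\ell^\infty(\Sigma^I)\rtimes S(I)$. Denote by $A_i$ the coordinate function $c\mapsto c_i$, so that $\sigma A_i\sigma^{-1}=A_{\sigma(i)}$. A \emph{colored permutation} is an element $\sigma1_c$, where $1_c$ is the indicator of a coloring $c\in\Sigma^I$. Define
\begin{equation}\label{Eq:tau}
\tau(\sigma f)=\sum_{c\,:\,c\circ\sigma=c}f(c)\prod_{O\text{ a cycle of }\sigma}\mu(c_O)\,c_O^{|O|-1},
\end{equation}
where $c_O$ is the common color of the points of $O$, and $0^0=1$. This functional extends $\chi$ and is compatible with the inclusions $\mc B_I\subset\mc B_J$. It is tracial, since it is invariant under conjugation by permutations and only involves colorings fixed by $\sigma$.

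For a family of partitions $\bl=(\lambda^x)_{x\in\Sigma}$ of finite total size $|\bl|$, put
\[
d_{\bl}=|\bl|!\prod_x\frac{d_{\lambda^x}}{|\lambda^x|!},\qquad
n_{\bl}=\prod_x\frac{d_{\lambda^x}}{|\lambda^x|!}\prod_{(i,j)\in\lambda^x}\bigl(\mu(x)+(j-i)x\bigr).
\]

\begin{Lemma}\label{Lemma:Structure}
The span of the colored permutations of $I$ is star-isomorphic to $\bigoplus_{|\bl|=|I|}M_{d_{\bl}}(\mathbb C)$. On it, $\tau=\sum n_{\bl}\Tr$, with all $n_{\bl}\ge0$. Moreover, $\tau$ is positive on $\mc B_I$.
\end{Lemma}

\begin{proof}
The span is a direct sum over the $S(I)$-orbits of colorings. If $c$ uses each color $x$ exactly $r_x$ times, its summand consists of the matrices of size $|I|!/\prod r_x!$ over $1_c\mc B_I1_c\cong\bigotimes_x\mathbb C[S(r_x)]$. On this corner, $\tau=\bigotimes_x\mu(x)^{r_x}\chi_{x/\mu(x)}$. Since $x/\mu(x)$ is $0$ or $\pm1/m_x$, the first two claims follow from \eqref{Eq:Content}. For general $\xi$, use $\tau(\xi^*\xi)=\sum_c\tau((\xi1_c)^*\xi1_c)$.
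\end{proof}

The algebra $\bigcup_I\mc B_I$ is spanned by unitaries, so it acts boundedly in its GNS representation and generates a tracial von Neumann algebra $(\mc M,\tau)$. Let $\mc M_I$ be the image of $\mc B_I$, and let $E_I$ be the trace-preserving conditional expectation onto its weak closure. Abbreviate $\mc M_n=\mc M_{[0,n]}$.

\subsection{Contractions}
For $j\in I$, define the removal map $\partial_j:\mc B_I\to\mc B_{I\setminus\{j\}}$ as follows. Each permutation of $I$ is uniquely of the form $\rho$ or $\rho\,(i\,j)$, where $\rho$ fixes $j$. Set
\begin{equation}\label{Eq:Removal}
\partial_j(\rho f)=\rho\int f\,d\mu(c_j),\qquad \partial_j\bigl(\rho\,(i\,j)f\bigr)=\rho\,A_i\,f|_{c_j=c_i}.
\end{equation}
In the second case $j$ is deleted from its cycle, and $i$ is its predecessor there.

\begin{Lemma}\label{Lemma:CE}
On $\mc M_I$, the map $\partial_j$ is $E_{I\setminus\{j\}}$. Consequently $E_I(\mc M_J)\subset\mc M_{I\cap J}$ and $E_IE_J=E_{I\cap J}$.
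\end{Lemma}

\begin{proof}
By \eqref{Eq:Removal}, $\partial_j$ commutes with left multiplication by the permutations and the functions in $\mc B_{I\setminus\{j\}}$. It preserves $\tau$, because lengthening a cycle by one point multiplies its weight in \eqref{Eq:tau} by its color. Thus $\tau(\eta\,\partial_j\xi)=\tau(\eta\xi)$ for all $\eta\in\mc B_{I\setminus\{j\}}$, which is the first claim. To compute $E_I$ on $\mc M_J\subset\mc M_{I\cup J}$, remove the points of $J\setminus I$ one at a time. By \eqref{Eq:Removal} this introduces no point outside $J$.
\end{proof}

\begin{Defn}\label{Defn:Contraction}
Let $\mc P_{1,2}(n,k)$ be the set of partial matchings between $[n]$ and $\{n+1,\dots,n+k\}$. Let $\pi$ be such a matching with $\ell$ pairs, and let $\xi\in\mc M_n$, $\eta\in\mc M_k$. Form $\eta^\pi$ by relabeling each point $r\ge1$ of $\eta$ as the partner of $n+r$, or as $n+r$ if there is no partner. Apply $\partial_j$ to $\xi\eta^\pi$ for every paired $j\in[n]$, and renumber the remaining points in increasing order. The result is denoted $C_\pi(\xi,\eta)\in\mc M_{n+k-2\ell}$. For real tensors, $C_\pi(F\otimes G)$ is obtained by taking the inner products of the paired factors.
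\end{Defn}

By Lemma~\ref{Lemma:CE}, the order of the removals is immaterial.

\section{Fock space}\label{Sec:Fock}

\begin{Defn}
The Fock space $\mc F_\chi(\mc H)$ is the Hilbert space obtained from $\bigoplus_{n\ge0}\mc M_n\odot\mc H^{\odot n}$ with the form
\begin{equation}\label{Eq:IP}
\ip{\xi\otimes F}{\eta\otimes G}_\chi=\delta_{n=k}\sum_{\sigma\in S(n)}\tau(\xi\sigma\eta^*\sigma^{-1})\ip F{U_\sigma G}.
\end{equation}
\end{Defn}

This form is $n!$ times the form of the orthogonal projection onto the $S(n)$-fixed vectors of $L^2(\mc M_n)\otimes\mc H^{\otimes n}$. So it is positive semi-definite, and it is definite on symmetric tensors. On permutations it reduces to \eqref{Eq:AB}. The next observation shows that the range of $\chi$ cannot be enlarged, except by taking mixtures.

\begin{Prop}\label{Prop:Range}
Let $\mc H\ne0$. For a normalized class function on $S_\infty$, the form \eqref{Eq:AB} is positive semi-definite if and only if the function is a character.
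\end{Prop}

\begin{proof}
Sufficiency follows from the projection argument above. For necessity, evaluate the form on $z\otimes h^{\otimes n}$, where $z$ is a minimal central projection of $\mathbb C[S([0,n])]$. The class function is non-negative on every such $z$, and so is positive definite.
\end{proof}

Let $E^{\bl}_{ij}$ be the matrix units given by Lemma~\ref{Lemma:Structure} for $I=[0,n]$, and let $\Delta_n=\{0\le t_1\le\dots\le t_n\}$.

\begin{Prop}[Chaos decomposition I]\label{Prop:Chaos}
Each $T\in\mc F_\chi(L^2(\mathbb R_+))$ has a unique expansion
\[
T=\sum_{n\ge0}\ \sum_{|\bl|=n+1,\ n_{\bl}>0}\ \sum_{i,j=1}^{d_{\bl}}E_{ij}^{\bl}\otimes F_{ij}^{\bl},\qquad F_{ij}^{\bl}\in L^2(\Delta_n),
\]
and $\|T\|^2=\sum n_{\bl}\|F_{ij}^{\bl}\|^2$.
\end{Prop}

\begin{proof}
The images of $\Delta_n$ under $S(n)$ tile $\mathbb R_+^n$. For $F,G$ supported in $\Delta_n$, only $\sigma=e$ contributes to \eqref{Eq:IP}. Hence the $n$th summand of the Fock space is $L^2(\mc M_n)\otimes L^2(\Delta_n)$. Colored permutations are total in $L^2(\mc M_n)$, so Lemma~\ref{Lemma:Structure} applies.
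\end{proof}

\section{The operator algebra}\label{Sec:Algebra}

\begin{Construction}
Let $g_1,g_2,\dots$ be independent isonormal Gaussian processes on $\HR$. Consider the sequences $(u_M)$ of polynomials in the $g_i(h)$, with coefficients in $\mc M$, that are bounded in $L^p(\tau\otimes\mathbb E)$ for every $p<\infty$. By H\"older's inequality they form a star-algebra, in which the sequences with $\|u_M\|_2\to0$ form a star-ideal. We work in the quotient.

For $\xi\in\mc M_n$ and an injection $\mathbf i:[n]\to[M]$, let $\xi_{\mathbf i}$ be $\xi$ with each point $r\geq1$ relabeled as $i_r$. For $F=h_1\otimes\dots\otimes h_n$, put
\[
W_M(\xi\otimes F)=M^{-n/2}\sum_{\mathbf i}\xi_{\mathbf i}\,g_{i_1}(h_1)\cdots g_{i_n}(h_n),
\]
and extend linearly in $F$. In the expansion of $\|W_M\|_{2r}^{2r}$, a term vanishes unless each of its indices occurs at least twice. There remain $O(M^{nr})$ uniformly bounded terms, so the sequence is bounded in $L^{2r}$. Its class is the \emph{Hermite trace polynomial} $W(\xi\otimes F)$. Let $\TP_\chi(\HR)$ be the span of these classes, and let $\phi=\lim_M\tau\otimes\mathbb E$. Thus $\phi$ vanishes in degrees $n\geq1$ and equals $\tau$ in degree $0$.
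\end{Construction}

\begin{Thm}\label{Thm:Product}
$\TP_\chi(\HR)$ is a star-algebra, with $W(\xi\otimes F)^*=W(\xi^*\otimes F)$ and
\begin{equation}\label{Eq:Product}
W(\xi\otimes F)\,W(\eta\otimes G)=\sum_{\pi\in\mc P_{1,2}(n,k)}W\bigl(C_\pi(\xi,\eta)\otimes C_\pi(F\otimes G)\bigr).
\end{equation}
The functional $\phi$ is a faithful tracial state, and $W$ identifies $\mc F_\chi(\mc H)$ with its GNS space.
\end{Thm}

\begin{proof}
Take simple tensors $F,G$. Group the terms of $W_M(\xi\otimes F)W_M(\eta\otimes G)$ by the matching $\pi$ that records which indices coincide. Suppose $\pi$ has $\ell$ pairs, and let $s=n+k-2\ell$. Its contribution is $M^{-(n+k)/2}\sum_{\mathbf i}Q_{\mathbf i}$, where $\mathbf i$ assigns distinct indices to the $s$ unpaired points and the $\ell$ pairs.

For $I\subset[M]$, put $\mathbf E_I=E_{I\cup\{0\}}\otimes\mathbb E[\,\cdot\mid g_i,\ i\in I]$. Then $\mathbf E_I\mathbf E_J=\mathbf E_{I\cap J}$. Let $I(\mathbf i)$ be the set of indices of the unpaired points, and write
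\[
Q_{\mathbf i}=\mathbf E_{I(\mathbf i)}Q_{\mathbf i}+R_{\mathbf i}.
\]
By Lemma~\ref{Lemma:CE}, the first terms contribute $1+O(1/M)$ times $W_M(C_\pi(\xi,\eta)\otimes C_\pi(F\otimes G))$.

If $J$ is the intersection of the ranges of $\mathbf i$ and $\mathbf j$, then $\ip{R_{\mathbf i}}{R_{\mathbf j}}=\ip{\mathbf E_JR_{\mathbf i}}{R_{\mathbf j}}$. This vanishes if $J\not\supset I(\mathbf i)$, because the $g_i$ are centered. It also vanishes if $J=I(\mathbf i)$. So only pairs with $|J|\ge s+1$ contribute, and there are $O(M^{2(s+\ell)-s-1})=O(M^{n+k-1})$ of them. The contribution of the $R_{\mathbf i}$ therefore has squared $L^2$ norm $O(1/M)$. This proves \eqref{Eq:Product}.

The formula for the adjoint holds for each $M$. The functional $\phi$ is a limit of tracial states, and it is faithful by the definition of the quotient. Applying it to \eqref{Eq:Product} leaves only the perfect matchings, which gives \eqref{Eq:IP}.
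\end{proof}

\begin{Remark}\label{Remark:CE}
Let $P$ be the projection onto a closed subspace $\HR'\subset\HR$. By \eqref{Eq:IP}, the map
\[
\phi[W(\xi\otimes F)\mid\mc H']=W(\xi\otimes P^{\otimes n}F)
\]
is the orthogonal projection onto $\TP_\chi(\HR')$. Since $\phi$ is tracial, it is a bimodule map over this subalgebra. In particular, each $W(\xi\otimes\mathbf 1_{[0,t]}^{\otimes n})$ is a martingale.

Similarly, the maps $E_{[M]}\otimes\mathrm{id}$ induce a conditional expectation
\[
\tr W(\xi\otimes F)=W(\partial_0\xi\otimes F)
\]
onto the \emph{pure trace subalgebra}, which is spanned by the $W(\xi\otimes F)$ with $\xi\in\mc M_{[n]}$.
\end{Remark}

Write $X(h)=W((01)\otimes h)$. In degree $0$, write $A=W(A_0)$ and $P_x=W(1_x)$. The colors are forced on us by multiplication.

\begin{Prop}\label{Prop:Minimal}
The span of the $W(\alpha\otimes F)$, for uncolored permutations $\alpha$, is an algebra if and only if $\mu$ is a point mass. If $\dim\mc H=\infty$, the algebra that they generate is dense in $\mc F_\chi(\mc H)$.
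\end{Prop}

\begin{proof}
If $\mu$ is a point mass, permutations span $\mc M_n$. Otherwise $X(h)W(e\otimes h)$ has the non-scalar component $\|h\|^2A$ in degree $0$.

Next let $\xi=\alpha\,p(A_0,\dots,A_n)$ for a monomial $p$, and let $h$ be a unit vector orthogonal to the factors of $F$. Put $\xi'=\xi\,(j\ \,n{+}1)$, which is again a permutation times a monomial of the same degree. By \eqref{Eq:Product},
\[
W(\xi A_j\otimes F)=W(\xi'\otimes F\otimes h)\,W(e\otimes h)-W(\xi'\otimes F\otimes h\otimes h).
\]
By induction on $\deg p$, all polynomial coefficients are generated. They are dense, since $\mu$ has compact support.
\end{proof}

\subsection{Trace monomials}
Let $\TP^0_\chi(\HR)$ be the span of the $W(\sigma1_c\otimes F)$. It is a star-subalgebra, it is dense in $\mc F_\chi(\mc H)$, and it equals $\TP_\chi(\HR)$ when $\Sigma$ is finite. The product \eqref{Eq:Product} is separately $L^2$-continuous in $\xi$ and $\eta$, so an element that commutes with $\TP^0_\chi(\HR)$ is central.

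A \emph{loop} is a product $\omega=P_{y_0}X(h_1)P_{y_1}\cdots X(h_r)P_{y_r}$ with $y_0=y_r\neq0$. A \emph{null cycle} of $\sigma1_c$ is a cycle that avoids the point $0$ and whose points all have color $0$. When $\gamma>0$ and $n\ge1$, put
\[
Z(F)=W\bigl((1\,2\cdots n)\,1_{\{c_1=\dots=c_n=0\}}\otimes F\bigr),
\]
and when $\gamma=0$ put $Z=0$. By \eqref{Eq:IP},
\begin{equation}\label{Eq:Z}
\begin{gathered}
Z(h_1\otimes\dots\otimes h_n)^*=Z(h_n\otimes\dots\otimes h_1),\\
\phi[Z(G)^*Z(F)]=\delta_{n=k}\,\gamma^n\sum_{r=0}^{n-1}\ip F{U_{(1\,2\cdots n)}^rG}.
\end{gathered}
\end{equation}
A \emph{trace monomial} is a scalar multiple of a product of elements
\begin{equation}\label{Eq:Generators}
P_x,\qquad P_xX(h)P_y,\qquad P_x\tr\omega\quad(\omega\text{ a loop}),\qquad P_xZ(h_1\otimes\dots\otimes h_n).
\end{equation}
Its degree is the number of vectors that appear in it.

\begin{Lemma}\label{Lemma:Generators}
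For every colored permutation $\sigma1_c$ of $[0,n]$ and every simple tensor $F$, there is a trace monomial $T(\sigma1_c\otimes F)$ of degree $n$ that equals $W(\sigma1_c\otimes F)$ plus terms of lower degree. These terms vanish if the factors of $F$ are mutually orthogonal. Hence the trace monomials of degree at most $n$ span the part of $\TP_\chi^0(\HR)$ of degree at most $n$.
\end{Lemma}

\begin{proof}
The leading coefficient of $P_{y_0}X(h_1)\cdots X(h_r)P_{y_r}$ is the cycle $(01)(02)\cdots(0r)$, colored by $c_0=y_r$ and $c_j=y_{j-1}$. Up to relabeling, this is an arbitrary colored cycle through $0$. If $y_0=y_r\ne0$, then $\partial_0$ turns it into $y_0$ times a cycle on $[r]$ with the colors $c_1,\dots,c_r$. This gives every cycle that avoids $0$ and is not null. Null cycles are given by $Z$. Multiply one such element for each cycle of $\sigma$ and apply \eqref{Eq:Product}. Every lower term contains an inner product of two factors of $F$.
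\end{proof}

\begin{Lemma}\label{Lemma:Null}
The $Z(F)$ are central. If $T$ is a trace monomial with no factor $Z$, then
\[
\phi[Z(F_1)\cdots Z(F_r)\,T]=\phi[T]\sum_{\text{pairings of }[r]}\ \prod_{\text{pairs }\{i,j\}}\phi[Z(F_i)Z(F_j)].
\]
\end{Lemma}

\begin{proof}
Expand $Z(F)W(\beta1_c\otimes G)$ by \eqref{Eq:Product}. Let $\theta=(1\,2\cdots n)$ and $\sigma=\theta\beta^\pi$. In the product of the two coefficients, $\sigma^{-1}(j)$ has color $0$ for each $j\in[n]$. So by \eqref{Eq:Removal}, $\partial_j$ annihilates this product unless $\sigma(j)=j$. Any paired point may be removed first. Hence in a non-zero term, $\beta^\pi(j)=\theta^{-1}(j)$ for every paired $j$, and this point is again paired. The set of paired points is therefore empty, or is all of $[n]$ and is a null cycle of the second factor.

It follows that left multiplication by $Z(F)$ is a sum of terms of two kinds. One term adjoins a null cycle carrying $F$. Each of the others deletes a null cycle, carrying $G'$ say, and multiplies by $\phi[Z(F)Z(G')]$. Taking adjoints gives the same description of right multiplication. Thus $Z(F)$ is central. Iteration gives the stated formula whenever $T$ is a combination of elements $W(\beta1_c\otimes G)$ without null cycles.

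It remains to see that products and $\tr$ do not create null cycles. In a product of two colored permutations, a cycle containing neither $0$ nor a paired point is a cycle of one of the factors, with the same colors. Any other cycle retains the point $0$, disappears, or is shortened. By \eqref{Eq:Removal}, each shortening either gives zero or leaves a point of non-zero color on the cycle.
\end{proof}

\subsection{The center}
For the characters $\chi_{\pm1/N}$, the pure trace subalgebra is central \cite{AB}. In general only a part of it is.

\begin{Thm}
Let $\dim\mc H=\infty$. The center of $\TP_\chi(\HR)$ is spanned by the $W(\xi\otimes F)$ for which $\xi\in\mc M_{[n]}$ commutes with $A_1,\dots,A_n$. It is the whole pure trace subalgebra if and only if $\mu$ is a point mass.
\end{Thm}

\begin{proof}
Write $T=\sum_nW(\Xi_n)$, with $\Xi_n\in\mc M_n\odot\mc H^{\odot n}$ symmetric. If $h$ is a unit vector orthogonal to all the vectors involved, then
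\[
\|[T,X(h)]\|^2=\sum_nn!\,\|[\Xi_n,(0\ \,n{+}1)]\|^2.
\]
So for central $T$, the coefficients of $\Xi_n$ lie in $\mc M_{[0,n]}\cap\mc M_{[n+1]}=\mc M_{[n]}$.

Now let $T$ be any pure trace element and $h$ any vector. The uncontracted terms of $[T,X(h)]$ cancel, and by symmetry the $n$ contractions of $\Xi_n$ contribute equally. For $\xi\in\mc M_{[n]}$ and $\xi'=(0n)\xi(0n)\in\mc M_{n-1}$, we have
\[
\partial_n[\xi,(0n)]=\partial_n[(0n),\xi']=[A_0,\xi']=(0n)[A_n,\xi](0n).
\]
Thus $T$ commutes with every $X(h)$ exactly when each $\Xi_n$ commutes with $A_n$, or by symmetry with all of $A_1,\dots,A_n$. Such a $T$ also commutes with the $P_x$, and hence with loops. It commutes with their traces by the bimodule property of $\tr$, and with $Z$ by Lemma~\ref{Lemma:Null}. So it is central by Lemma~\ref{Lemma:Generators}. Finally, $(12)$ commutes with $A_1$ only if $A_1=A_2$, that is, only if $\mu$ is a point mass.
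\end{proof}

\section{Trace polynomials in the matrix Brownian motion}\label{Sec:Matrix}

\subsection{The matrix Brownian motion}

\begin{Construction}\label{Con:Matrix}
Let $\mc W$ be the graded star-algebra with the following generators. The first are $Y_{kl}(h)=Y_{lk}(h)^*$, for $k,l\in D$, which are linear in $h\in\HR$ and are odd when $s_k\ne s_l$. They satisfy
\[
Y_{kl}(h)Y_{lk}(h')-s_ks_l\,Y_{lk}(h')Y_{kl}(h)=(w_l-s_ks_lw_k)\ip h{h'},
\]
and all their other graded commutators vanish. The second are even central elements $Z(F)$. Give $\mc W$ the state $\langle\cdot\rangle$ in which the $Y$ are graded Gaussian with
\[
\langle Y_{kl}(h)Y_{l'k'}(h')\rangle=\delta_{k=k'}\delta_{l=l'}\,w_l\ip h{h'},
\]
and the $Z$ form an independent Gaussian family satisfying \eqref{Eq:Z}. This is a product of classical Gaussian states and quasi-free bosonic and fermionic states.

If $\gamma>0$, let $L$ be the direct sum of countably many copies of the full Fock space of $\mc H$. Denote their vacuum vectors by $\zeta_0,\zeta_1,\dots$, and let $\Sc(h)$ act on each copy. If $\gamma=0$, let $L=0$. Let $V=\ell^2(D)$, with basis $(v_k)$ and matrix units $e_{kl}$. Put $\mc G=\mc G(V\otimes\mc H\otimes L)$, where a particle has the parity of its index in $D$. Define
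\[
B_k(h):L\otimes\mc G\to\mc G,\qquad B_k(h)(\zeta\otimes\psi)=\sqrt{w_k}\;a^+(v_k\otimes h\otimes\zeta)\psi .
\]
Tensor products are completed for each fixed particle number. For each such number $B_k(h)$ is bounded, so it has an adjoint.

We work in the graded tensor product of the operators on $(V\oplus L)\otimes\mc G$ with $\mc W$. The operators are graded by the parity of $\mc G$ alone. We use two kinds of \emph{letters}, where $p$ denotes a monomial in $\Sc$.
\begin{itemize}
\item The \emph{matrix letters} are $e_{kl}$, the projection $P_0$ onto $L\otimes\mc G$, the $\Sc(h)$, the operators $v_kB_l(h):L\otimes\mc G\to v_k\otimes\mc G$, and their adjoints.
\item The \emph{scalar letters} act trivially on $V\oplus L$. They are $Y_{kl}(h)$, $Z(F)$, and the operators $\Lambda_{kl}(h,p,h')=B_k(h)\,p\,B_l(h')^*$ on $\mc G$.
\end{itemize}
Let $\mc A(\mc H)$ be the span of the words that contain a matrix letter. Let $\mc A_{\le n}$ be the span of those in which at most $n$ vectors appear. For $x\ne0$ put $P_x=\sum_{x_k=x}e_{kk}$. The Brownian motion is the matrix
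\[
X(h)=\sum_{k,l}e_{kl}Y_{kl}(h)+\sum_k\bigl(v_kB_k(h)+B_k(h)^*v_k^*\bigr)+\Sc(h).
\]
Each block $P_xX(h)P_y$ is a finite sum and lies in $\mc A(\mc H)$. A loop in these blocks has the form $\omega=\sum e_{kl}\omega_{kl}$, with $\omega_{kl}$ a polynomial in scalar letters, and we put $\tr\omega=\sum_kw_k\omega_{kk}$. Thus each expression in \eqref{Eq:Generators} also defines an element of $\mc A(\mc H)$.

The group $\mathbf U=\prod_{x\neq0}U(m_x)$ acts by $u\oplus1$ on $V\oplus L$, and by $\bar u$ on the factor $V$ of each particle. It acts on $\mc W$ by $Y(h)\mapsto u^*Y(h)u$, fixing $Z$. The fixed elements of $\mc A(\mc H)$ are called \emph{equivariant}, and form a star-algebra $\mc A^{\mathrm{equiv}}(\mc H)$.
\end{Construction}

For $\gamma=0$, the algebra $\mc A(\mc H)$ consists of all finitely supported matrices with entries polynomial in the $Y_{kl}(h)$. Equivariance then has its usual meaning, $T(uYu^*)=uT(Y)u^*$. For $\gamma>0$, the $Z(F)$ play the role of the Wick-ordered unnormalized traces of the corner $\Sc$.

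\begin{Defn}
Given an element of $\mc A(\mc H)$, choose a finite union $D'\subset D$ of color classes and a finite-dimensional $\HR'\subset\HR$ that contain all the indices and vectors in an expression for it. Fix an orthonormal basis $(f_j)$ of $\HR'$. Take each vector $v_k\otimes f_j$, $k\in D'$, an independent Poisson number of times, with mean $\gamma/w_k$. List the result in random order as $\kappa_1,\dots,\kappa_m$, and form the random unit vector
\[
\psi=a^+(\kappa_1\otimes\zeta_1)\cdots a^+(\kappa_m\otimes\zeta_m)\Omega\in\mc G .
\]
For an operator $T$ and $y\in\mc W$, set
\begin{equation}\label{Eq:Psi}
\Psi[T\otimes y]=\langle y\rangle\;\mathbb E\Bigl[\sum_kw_k\ip{T(v_k\otimes\psi)}{v_k\otimes\psi}+\gamma\ip{T(\zeta_0\otimes\psi)}{\zeta_0\otimes\psi}\Bigr].
\end{equation}
\end{Defn}

For fixed choices this is a positive functional. When $\gamma=0$ it is simply $\Psi[T]=\sum_kw_k\langle T_{kk}\rangle$, which is $\mathbf U$-invariant.

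When $\gamma>0$, put $\mu_K=\mu-\gamma\delta_0+\gamma\delta_{\gamma/K}$. This is a Thoma measure with no atom at $0$ and with index set $D\sqcup[K]$. We let $K\to\infty$ through the values with $\gamma/K\notin\Sigma$. There are infinitely many of these, because $\sum a_i<\infty$.

\begin{Lemma}\label{Lemma:Limit}
Let $\gamma>0$, and let $T\in\mc A(\mc H)$ be a word with no letter $Z$. Define $T_K$ in the model for $\mu_K$ by the substitutions
\[
P_0\mapsto P_{\gamma/K},\qquad \Sc(h)\mapsto(Y_{ab}(h))_{a,b\in[K]},\qquad B_k(h)\mapsto(Y_{ka}(h))_{a\in[K]}.
\]
Then $\Psi_K[T_K]\to\Psi[T]$. In particular, $\Psi$ does not depend on the choices made, and is $\mathbf U$-invariant.
\end{Lemma}

\begin{proof}
Let $\Theta$ be the operator on $\mc K=\ell^2(D')\otimes\mc H'$ that equals $\gamma/w_k$ on $v_k\otimes\mc H'$. In the model for $\mu_K$, the families $(Y_{kl})$, $(Y_{ab})$ and $(Y_{ka},Y_{ak})$ are independent in the graded sense. The first does not depend on $K$, and the second is the GUE process $\Sc_K$. By \eqref{Eq:Gibbs}, for large $K$ the third is realized by
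\[
Y_{ka}(h)=(w_k-s_k\gamma/K)^{1/2}\,a^+(v_k\otimes h\otimes v_a)
\]
on $\mc G(\mc K\otimes\mathbb C^K)$, in the Gibbs state with $Q=K^{-1}\Theta\otimes1$. The square root tends to $\sqrt{w_k}$. So we may take $T_K$ to be the word $T$ in Construction~\ref{Con:Matrix}, with $(L,\Sc)$ replaced by $(\mathbb C^K,\Sc_K)$. The letters $Y_{kl}$ contribute the same factor and the same sign for every $K$ and in \eqref{Eq:Psi}, so we may assume that there are none.

The partition function of $tQ$ is
\[
z_K(t)=\prod_{k\in D'}\Bigl(1-\frac{s_kt\gamma}{Kw_k}\Bigr)^{-s_kK\dim\mc H'}\longrightarrow e^{t\Tr\Theta}.
\]
Hence the probability of $m$ particles is at most $2^{-m}z_K(2)/z_K(1)=O(2^{-m})$, uniformly for large $K$. On the $m$-particle space, the norm of $T_K$ is bounded by a fixed polynomial in $m$ and the relevant $\|\Sc_K(h)\|$. By dominated convergence it suffices to treat each $m$ separately.

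Realize the $m$-particle space as the range of the graded symmetrizer $\Pi_m$ in $\mc K^{\otimes m}\otimes L^{\otimes m}$. The map $B_k(h)$ adjoins the factor $v_k\otimes h$ and applies $\sqrt{(m+1)w_k}\,\Pi_{m+1}$. So every letter preserves the total number of factors $L$, and acts on them only by permutations and monomials in $\Sc$. Therefore the diagonal block $T_{kk}\Pi_m$ is a finite sum of operators
\[
b\otimes(p_1\otimes\dots\otimes p_m)\sigma,\qquad b\in\operatorname{End}(\mc K^{\otimes m}),\quad\sigma\in S(m),
\]
and the same sum is valid for $(L,\Sc)$ and for every $(\mathbb C^K,\Sc_K)$. Such a term contributes
\[
w_k\,z_K(1)^{-1}\Tr[\Theta^{\otimes m}b]\;K^{-m}\,\mathbb E\Tr[(p_1\otimes\dots\otimes p_m)\sigma]
\]
to $\Psi_K[T_K]$. By \eqref{Eq:Voiculescu}, this tends to
\begin{equation}\label{Eq:Term}
w_k\,e^{-\Tr\Theta}\Tr[\Theta^{\otimes m}b]\;\delta_{\sigma=e}\prod_i\Phi[p_i].
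\end{equation}

In \eqref{Eq:Psi}, a list $\kappa_1,\dots,\kappa_m$ has probability $e^{-\Tr\Theta}\prod_i\ip{\Theta\kappa_i}{\kappa_i}/m!$, and
\[
\psi=\sqrt{m!}\;\Pi_m(\kappa_1\otimes\dots\otimes\kappa_m\otimes\zeta_1\otimes\dots\otimes\zeta_m).
\]
Since $\ip{p\zeta_i}{\zeta_j}=\delta_{i=j}\Phi[p]$, the same term contributes exactly \eqref{Eq:Term} to $\Psi[T]$.

The block $P_0TP_0$ has $m+1$ factors $L$. In $\Psi_K$ the extra factor has density $\gamma/K$, and in $\Psi$ it carries the vector $\zeta_0$ with weight $\gamma$. The same computation applies, with $\gamma$ in place of $w_k$ and \eqref{Eq:Voiculescu} used for $m+1$ factors.

The last claim follows because each $\Psi_K$ is canonical and invariant, and the $Z$ form an independent invariant factor.
\end{proof}

\subsection{The isomorphism}
We identify elements of $\mc A(\mc H)$ whose difference $T$ satisfies $\Psi[T^*T]=0$. Let $\mc A^{2,\mathrm{equiv}}(\mc H)$ be the completion of $\mc A^{\mathrm{equiv}}(\mc H)$. By averaging over $\mathbf U$, it is the space of all fixed vectors in $L^2(\mc A(\mc H),\Psi)$.

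\begin{Thm}\label{Thm:Main}
Let $\chi$ be any extreme character of $S_\infty$, and let $\HR$ be any real Hilbert space.
\begin{enumerate}
\item There is a star-isomorphism $\mc E$ from $\TP^0_\chi(\HR)$ onto $\mc A^{\mathrm{equiv}}(\mc H)$ that takes each element of \eqref{Eq:Generators} to the matrix of the same name. It satisfies $\Psi\circ\mc E=\phi$, and extends to a unitary from $\mc F_\chi(\mc H)$ onto $\mc A^{2,\mathrm{equiv}}(\mc H)$.
\item In degree $n$, $\mc E[W(\sigma1_c\otimes F)]$ is the projection of the trace monomial $\mc E[T(\sigma1_c\otimes F)]$ onto the orthogonal complement of $\mc A_{\le n-1}$.
\item For a closed subspace $\HR'$, the map $\mc E$ intertwines $\phi[\,\cdot\mid\mc H']$ with the orthogonal projection onto the closure of $\mc A(\mc H')$.
\end{enumerate}
\end{Thm}

\begin{proof}
In Steps 1 and 2 we show that $\phi$ and $\Psi$ agree on every trace monomial. Only finitely many colors occur in such a monomial.

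\emph{Step 1: the case $\gamma=0$.} Let $\mc B_{[0,M]}$ act on $V^{\otimes[0,M]}$. A function acts on $v_{k_0}\otimes\dots\otimes v_{k_M}$ by its value at $(x_{k_0},\dots,x_{k_M})$. A permutation permutes the factors, with a sign for each inversion of two odd vectors. Give each factor the state with density $\operatorname{diag}(w_k)$. A cycle of length $r$ whose points all carry $v_k$ has weight $w_k^rs_k^{r-1}=w_kx_k^{r-1}$. So the product state restricts to \eqref{Eq:tau}. It is faithful, so we obtain a representation of $\mc M_M$.

Write operators as matrices with respect to the factor $0$. Then $(0\,i)=\sum_{k,l}e_{kl}\otimes y^{(i)}_{kl}$, where
\[
y_{kl}^{(i)}=\varepsilon_{kl}\;J_{kl}^{\otimes(i-1)}\otimes e_{lk}\otimes1^{\otimes(M-i)}.
\]
Here $\varepsilon_{kl}=-1$ if $k$ and $l$ are both odd, and $\varepsilon_{kl}=1$ otherwise. Also $J_{kl}=\operatorname{diag}(s_j)$ if $s_k\neq s_l$, and $J_{kl}=1$ otherwise. In particular $y^{(i)}_{kk}$ is $s_ke_{kk}$ acting in the factor $i$, so
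\[
\sum_kw_k\bigl((0\,i)f\bigr)_{kk}=A_i\,f|_{c_0=c_i}.
\]
Comparing with \eqref{Eq:Removal}, we see that $\partial_0=E_{[M]}$ is the map $T\mapsto\sum_kw_kT_{kk}$.

It follows that a trace monomial in $\TP_\chi^0(\HR)$ is represented by the sequence obtained by evaluating the same matrix expression at
\[
Y^M_{kl}(h)=M^{-1/2}\sum_{i=1}^My_{kl}^{(i)}\,g_i(h).
\]
For distinct $i$, the summands commute in the graded sense and are independent. They are centered and identically distributed, and $y^{(i)}_{kl}y^{(i)}_{l'k'}$ has expectation $\delta_{k=k'}\delta_{l=l'}w_l$. As in the algebraic central limit theorem \cite{GvW}, only the terms in which every index $i$ occurs exactly twice survive in the limit of a mixed moment. Bringing the pairs together produces the signs in Wick's formula. Thus $Y^M\to Y$ in moments, and $\phi$ and $\Psi$ agree.

\emph{Step 2: the case $\gamma>0$.} By Lemma~\ref{Lemma:Null}, the factors $Z$ split off in the same way under $\phi$ and under $\Psi$. So let $T$ be a trace monomial without them. Replace the color $0$ by $\gamma/K$ to obtain a trace monomial $T_K$ for $\mu_K$.

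Compute $\phi[T]$ from \eqref{Eq:Product}, \eqref{Eq:Removal} and \eqref{Eq:tau}. The result is a polynomial in the colors that occur and their masses, whose form depends only on which of these colors coincide. Passing to $\mu_K$ moves one color from $0$ to $\gamma/K$, and changes neither the masses nor the coincidences. Hence, by Step 1 and Lemma~\ref{Lemma:Limit},
\[
\phi[T]=\lim_K\phi_K[T_K]=\lim_K\Psi_K[T_K]=\Psi[T].
\]

\emph{Step 3: equivariant matrices.} Trace monomials in $\mc A(\mc H)$ are equivariant. We show by induction on $n$ that those of degree at most $n$ span the equivariant part of $\mc A_{\le n}$, starting from $\mc A_{\le-1}=0$.

The operator $\Lambda_{kl}(h,p,h')$ is $\sqrt{w_kw_l}$ times the differential second quantization of $|v_k\otimes h\rangle\langle v_l\otimes h'|\otimes p$. So its graded commutator with $B_j(f)$ is $\delta_{j=l}\,w_l\ip f{h'}B_k(h)\,p$. There is an adjoint formula for $B_j(f)^*$, and the graded commutator of two letters $\Lambda$ is a combination of letters $\Lambda$ with two fewer vectors. Together with the relations of $\mc W$, this shows that modulo $\mc A_{\le n-1}$ a scalar letter can be moved past any letter, at the cost of a sign that depends only on colors. Also
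\[
v_kB_l(h)\,p\,B_{l'}(h')^*v_{k'}^*=e_{kk'}\Lambda_{ll'}(h,p,h').
\]
Therefore $\mc A_{\le n}$ is spanned, modulo $\mc A_{\le n-1}$, by the words $zt$, where $z$ is a product of scalar letters and $t$ is one of
\[
p,\qquad e_{kl},\qquad v_kB_l(h)\,p,\qquad p\,B_l(h)^*v_k^*,\qquad p\,B_k(h)^*B_l(h')\,p'.
\]
Here the empty monomial $p$ is $P_0$.

Averaging over $\mathbf U$ preserves the filtration, so it suffices to consider the average of one word $zt$. Let each of its indices range over its own color class. This defines an equivariant map into $\mc A(\mc H)$ from a tensor product of standard modules of the groups $U(m_x)$ and their duals. By the first fundamental theorem of invariant theory (see \cite{Procesi}), the invariants of this tensor product are spanned by the complete contractions of standard factors with dual factors of the same color.

Each letter $Y$ or $\Lambda$ has one standard index and one dual index, and so does $t$ unless $t=p$. A complete contraction therefore arranges the letters $Y$ and $\Lambda$ into closed chains and, if $t\ne p$, one possibly empty chain joining the two indices of $t$. Reorder the letters along the chains, modulo $\mc A_{\le n-1}$. The blocks of the matrix $(\Lambda_{kl}(h,p,h'))$ are the products $P_xX(h)\,p\,X(h')P_y$. So $t$ together with its chain becomes a product of blocks of $X$ and projections $P_x$. Each closed chain becomes $|x|^{-1}\tr\omega$, for a loop $\omega$ based at a color $x\ne0$. Thus the average of $zt$ is a combination of trace monomials plus an equivariant element of $\mc A_{\le n-1}$. This completes the induction.

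\emph{Step 4: conclusion.} Trace monomials are closed under products and adjoints. By Steps 1 and 2, a linear combination of them has the same $L^2$ norm for $\phi$ and for $\Psi$. By Lemma~\ref{Lemma:Generators} and Step 3, they span both algebras. Since $\phi$ is faithful and $\TP_\chi^0(\HR)$ is dense, (a) follows.

The map $\mc E$ matches the two filtrations by degree. Hence $\mc E[W(\sigma1_c\otimes F)]$ is orthogonal to the equivariant part of $\mc A_{\le n-1}$. Being a fixed vector, it is then orthogonal to all of $\mc A_{\le n-1}$. Together with Lemma~\ref{Lemma:Generators}, this gives (b).

Finally, Step 3 introduces no new vectors, so $\mc E$ maps $\TP_\chi^0(\HR')$ onto the equivariant part of $\mc A(\mc H')$. The projection of a fixed vector onto the closure of $\mc A(\mc H')$ is again fixed. So (c) follows from Remark~\ref{Remark:CE}.
\end{proof}

\begin{Remark}
For $\gamma=0$, part (b) says that $\mc E[W]$ is obtained from a trace monomial by Wick ordering each entry. For $\mu=\delta_{1/N}$, the matrix $X$ is the Hermitian Brownian motion, and we recover the polynomials of \cite{AB}. Their $\alpha$ is our $\alpha^{-1}$, because they multiply permutations in the opposite order. For $\mu=\delta_0$, the algebra is the tensor product of the semicircular algebra and the Gaussian algebra of the $Z(F)$. This realizes the whole $q=0$ Fock space of \cite{AB}, without a change of normalization.
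\end{Remark}

Now let $\HR=L^2(\mathbb R_+)$, and write $X(t)=X(\mathbf 1_{[0,t]})$, and likewise for $Y$ and $Z$. If $F$ is the indicator of a product of disjoint intervals, then by Lemma~\ref{Lemma:Generators}, $\mc E[W(\sigma1_c\otimes F)]$ is a trace monomial in the increments over these intervals. We therefore write $\int F\,dX_\xi$ for the extension of $\mc E[W(\xi\otimes F)]$ to all square-integrable $F$. Theorem~\ref{Thm:Main} and Proposition~\ref{Prop:Chaos} give the following.

\begin{Cor}[Chaos decomposition II]
For every extreme character, each $T\in\mc A^{2,\mathrm{equiv}}(L^2(\mathbb R_+))$ is uniquely an orthogonal sum
\[
T=\sum_{n\ge0}\ \sum_{|\bl|=n+1,\ n_{\bl}>0}\ \sum_{i,j=1}^{d_{\bl}}\int F_{ij}^{\bl}\,dX_{E_{ij}^{\bl}},\qquad F_{ij}^{\bl}\in L^2(\Delta_n),
\]
with $\|T\|^2=\sum n_{\bl}\|F_{ij}^{\bl}\|^2$. Conditioning on the past up to time $t$ restricts each kernel to $[0,t]^n$.
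\end{Cor}

\subsection{Star transpositions}
By Lemma~\ref{Lemma:CE}, the elements $\xi_i=(0\,i)-A_0$ are mutually orthogonal. So $A_0$ is the $L^2$ limit of the averages of the $(0\,i)$, and is the centering used in \cite{CKN}.

\begin{Cor}\label{Cor:CLT}
For every extreme character, the process $M^{-1/2}\sum_{1\le i\le Mt}\xi_i$ converges in joint moments, and weakly for each $t$, to
\[
X(t)-\Bigl(Z(t)+\sum_{k\in D}s_kY_{kk}(t)\Bigr)\sum_{x\in\Sigma}xP_x
\]
in the state $\Psi$. If $\Sigma$ is infinite, the moments of this matrix are the limits of those obtained by restricting all sums to finite sets of colors.
\end{Cor}

\begin{proof}
The existence of the limit is an instance of the exchangeable central limit theorem \cite{BS}. The value $\tau(\xi_{i_1}\cdots\xi_{i_r})$ depends only on which indices coincide. It vanishes if some index $i$ occurs once, since $\partial_i\xi_i=0$. So a joint moment converges to the sum of these values over pair partitions, weighted by $\prod_{\{a,b\}}\min(t_a,t_b)$. The same sum is the limit of the corresponding moment of $W_M(\xi_1\otimes\mathbf 1_{[0,t]})$. For fixed $t$ the moment of order $2r$ is at most $(2r-1)!!\,(4t)^r$, so weak convergence follows.

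The limit is thus $W(\xi_1\otimes h)=X(h)-A\,W(e\otimes h)$, with $h=\mathbf 1_{[0,t]}$. Splitting according to the color of the point $1$, we get
\[
W(e\otimes h)=Z(h)+\sum_{x\ne0}x^{-1}\tr\bigl(P_xX(h)P_x\bigr).
\]
Now apply $\mc E$. Restriction to a finite set $\Sigma'$ of colors replaces $\xi_1$ by $\xi_11_{\Sigma'\times\Sigma'}$. These elements are uniformly bounded and converge to $\xi_1$ in $L^2$, so all the moments converge.
\end{proof}

If there are finitely many $a_i$ and their sum is one, the matrix in Corollary~\ref{Cor:CLT} at $t=1$ is the traceless CCR-GUE matrix, and we recover \cite[Theorem~2.9]{CKN}.

\begin{Example}
Let $a_1=a\in(0,1)$, $\gamma=1-a$ and $\|h\|=1$. Then $Y$ is a single Gaussian variable of variance $a$, and $\Sc$ is semicircular of variance $\gamma$. In the corner $P_a$, the element $P_aXP_0XP_a=BB^*$ is $a$ times a Poisson variable of mean $\gamma/a$. Summing over the closed walks of length four on the two colors gives
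\[
\Psi[X^4]=3a^3+4a^2\gamma+2(a^2\gamma+a\gamma^2)+4a\gamma^2+2\gamma^3=2+a^3.
\]
This agrees with $\phi[X^4]=2+\chi\bigl((01)(02)(01)(02)\bigr)$.
\end{Example}

\end{document}
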